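\documentclass{article}
\title{A covering criterion for finitary codings of Poisson representable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\sF{\mathsf{F}}
\def\sH{\mathsf{H}}
\def\sM{\mathsf{M}}
\def\sN{\mathsf{N}}
\def\sV{\mathsf{V}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\res{\mathrm{r}}
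\def\unr{\mathrm{u}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\maketitle

\begin{abstract}
Include each finite subset of $\Z^d$ independently, with a translation-invariant probability. Spinka proved that if the size of the included sets has all exponential moments, then their union is a finitary factor of an IID process, and so is the richer process which lists the included sets containing each site. He asked for a necessary and sufficient condition for the latter. We give one, with no restriction on the shapes of the sets: for every $\eps>0$ there must be an $r$ such that the included sets of diameter greater than $r$ cover any given $r$-separated set $S$ with probability at most $\eps^{|S|}$. The same condition is necessary and sufficient for the union to be a finitary factor of an IID process at every multiple of the intensity.
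\end{abstract}

\section{Introduction}

Fix $d\ge1$, and write $A\Subset\Z^d$ when $A$ is a finite non-empty subset of $\Z^d$. Let $(X_A)_{A\Subset\Z^d}$ be independent Bernoulli random variables with parameters $(p_A)$, and say that $A$ is included if $X_A=1$. We always assume that $(p_A)$ is translation invariant, that $p_A<1$ for all $A$, and that $\sum_{A\ni0}p_A<\infty$. We study the two stationary processes
\[ \bar X:=\bigcup\{A: X_A=1\} \qquad\text{and}\qquad \hat X_v:=\{A\ni 0: X_{A+v}=1\},\quad v\in\Z^d. \]
The random set $\bar X$ is a Poisson representable process in the sense of Forsstr\"om, Gantert and Steif~\cite{FGS}. It is a function of $\hat X$, since $v\in\bar X$ exactly when $\hat X_v\ne\emptyset$.

Answering a question from~\cite{FGS}, Spinka~\cite[Theorem 1.1]{Spinka} proved that $\bar X$ is a finitary factor of an IID process (FFIID) if
\begin{equation}\label{eq:all}
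\sum_{A\ni0}p_Ae^{\lambda|A|}<\infty\qquad\text{for all }\lambda>0,
\end{equation}
and his proof gives the same conclusion for $\hat X$. He also proved that it is necessary that
\begin{equation}\label{eq:some}
\sum_{A\ni0}p_Ae^{\lambda|A|}<\infty\qquad\text{for some }\lambda>0,
\end{equation}
and showed that neither condition is exact. Our main result replaces~\eqref{eq:all} by the exact condition for $\hat X$. This solves the second open problem of~\cite{Spinka}.

All distances are in the $\ell_\infty$ metric. A set is \textbf{$r$-separated} if any two of its points are at distance greater than $r$. Let $\bar X^{>r}$ be the union of the included sets of diameter greater than $r$, and define
\[ \sigma_r:=\sup_{S\Subset\Z^d\ r\text{-separated}}\P(S\subset\bar X^{>r})^{1/|S|},\qquad \sigma:=\lim_{r\to\infty}\sigma_r . \]
The limit exists because $\sigma_r$ is non-increasing in $r$.

\begin{thm}\label{thm:main}
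The process $\hat X$ is a finitary factor of an IID process if and only if $\sigma=0$. In particular, $\bar X$ is a finitary factor of an IID process whenever $\sigma=0$.
\end{thm}

Remark~\ref{rem:explicit} restates the condition $\sigma=0$ in terms of sums of the $p_A$. The condition is also exact for $\bar X$, once the conclusion is required to survive a decrease of the intensity. For $c>0$, let $\bar X^{(c)}$ be the random set with parameters $1-(1-p_A)^c$. This corresponds to multiplying the Poisson intensity by $c$.

\begin{thm}\label{thm:intensity}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\sigma=0$.
\item $\bar X^{(c)}$ is FFIID for every $c>0$.
\item $\bar X^{>r}$ is FFIID for every $r$.
\item For every invariant family $(p'_A)$ with $p'_A\le p_A$ for all $A$, the corresponding union is FFIID.
\end{enumerate}
Moreover, $\bar X^{(c)}$ is not FFIID whenever $\P(0\in\bar X^{(c)})<\sigma$.
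\end{thm}

Thus $\sigma=0$ is the weakest possible hypothesis for Spinka's theorem among those which, like~\eqref{eq:all}, are preserved by scaling the intensity or by lowering the probabilities.

We next give moment conditions. Let $|A|_r$ be the maximal size of an $r$-separated subset of $A$.

\begin{thm}\label{thm:moments}
Suppose that for every $\lambda>0$ there is an $r$ such that
\begin{equation}\label{eq:trace}
\sup_{S\Subset\Z^d\ r\text{-separated}}\ \frac1{|S|}\sum_{A}p_A\big(e^{\lambda|A\cap S|}-1\big)<\infty .
\end{equation}
Then $\hat X$ and $\bar X$ are FFIID. In particular, this holds if for every $\lambda>0$ there is an $r$ such that
\begin{equation}\label{eq:packing}
\sum_{A\ni0}p_Ae^{\lambda|A|_r}<\infty .
\end{equation}
If $\sum_{A\ni0}p_A^\gamma<\infty$ for some $\gamma\in(0,1)$, then the latter condition is also necessary for $\hat X$ to be FFIID.
\end{thm}

Condition~\eqref{eq:all} is the case of~\eqref{eq:packing} in which $r=0$ works for all $\lambda$. For another case, let $|{\sf c}(A)|$ be the smallest size of a connected set containing $A$.

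\begin{corollary}\label{cor:connected}
If $\sum_{A\ni0}p_Ae^{\lambda|{\sf c}(A)|}<\infty$ for some $\lambda>0$, then $\hat X$ and $\bar X$ are FFIID. If only connected sets have positive probability, then each of $\hat X$ and $\bar X$ is FFIID if and only if~\eqref{eq:some} holds.
\end{corollary}

For $d\ge2$, the corresponding result in~\cite[Theorem 1.4]{Spinka} requires $\lambda>\log(6d-1)$. That result also gives an exponential tail for the coding radius, which we do not obtain.

\subsection{Discussion and proof overview}

A process $Z$ with countably many values is \textbf{FFIID} if it can be realized as a translation-equivariant function of an IID process $U$, in such a way that $Z_0$ is determined by $(U_v)_{\|v\|\le R}$ for an almost surely finite stopping time $R$, called the coding radius.

Question 6 of~\cite{FGS} asks how the behavior of $\bar X^{(c)}$ may depend on $c$, and~\cite{Spinka} gives an example in which the FFIID property does depend on it. When $p_{\{0\}}>0$, Theorem~\ref{thm:intensity} determines exactly when this happens. If~\eqref{eq:some} fails, then $\bar X^{(c)}$ is never FFIID. If $\sigma=0$, then it always is. In every remaining case it is not FFIID for small $c$, and it is FFIID for large $c$. The last assertion follows from~\cite[Theorem 1.3]{Spinka}, by which $\bar X$ is FFIID if $\sum_{A\ni0}p_Ap_{\{0\}}^{-|A|}<\infty$.

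In particular, $\sigma=0$ is not necessary for $\bar X$ to be FFIID at one given intensity. We do not characterize that property, which is the first open problem of~\cite{Spinka}. For it we obtain the sufficient condition $\sigma=0$ and the necessary condition $\sigma\le\P(0\in\bar X)$.

In~\cite[Example 1.6]{Spinka}, sparse arithmetic progressions of length $n$ are included with probability $e^{-\alpha n}$, and the result is not FFIID. Sparse sets of the same total weight behave differently when their shape is random.

\begin{example}[scattered sets with a single exponential moment]
Fix $\alpha>0$ and integers $\ell_n\ge n^3$. For every $n$ and every box $\Lambda$ of side $\ell_n$, distribute a mass $e^{-\alpha n}$ uniformly among the $n$-element subsets of $\Lambda$. Let $\nu_A$ be the total mass received by $A$, and put $p_A:=1-e^{-\nu_A}$. For fixed $r$ and large $n$, most of these subsets are $r$-separated, so~\eqref{eq:packing} fails for all $\lambda>\alpha$ and all $r$.

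Now let $S$ be $r$-separated, $r\ge2$, and put $\beta_\Lambda:=|S\cap\Lambda|/|\Lambda|$. A uniform $n$-element subset $A$ of $\Lambda$ contains a given set $T$ with probability at most $(n/|\Lambda|)^{|T|}$. Hence
\[ \E\big[e^{\lambda|A\cap S|}-1\big]\le\exp(e^\lambda n\beta_\Lambda)-1\le e^\lambda n\beta_\Lambda\exp(e^\lambda n\beta_\Lambda). \]
For each $n$ we have $\sum_\Lambda\beta_\Lambda=|S|$, and $\beta_\Lambda\le2/r$ once $n\ge r$. So~\eqref{eq:trace} holds when $2e^\lambda/r<\alpha$, and $\hat X$ is FFIID.
\end{example}

The necessity of $\sigma=0$ follows from the argument of~\cite[Example 1.6]{Spinka}, and the work lies in the converse. The proof under~\eqref{eq:all} dominates the large sets by Bernoulli percolation of small density. No such domination is available here, since a large included set may contain dense clusters at a low cost per point. We proceed in three steps.

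First, we split the sets into finitely many families, each of which has wide gaps between its ranges of diameters. Each family is then adapted to a nested sequence of partitions: every set either fits inside a cell of a given level, or belongs to a collection that rarely meets such a cell.

Second, we sample each family scale by scale, as in the proof of~\cite[Theorem 1.3]{Spinka}. With probability $\frac12$, a cell is \emph{resolved}. This means that we sample all the small sets inside it, together with a sparse percolation in which the larger sets will have to lie. Otherwise the cell keeps only the partial information held by its subcells, which leaves room for dense clusters. The main task, Proposition~\ref{prop:coupling}, is to show that a cell can always be resolved consistently with its subcells. We construct a signed coupling which is an $L^2$ contraction, and deduce from Hall's condition that a true coupling exists.

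Third, the signed coupling needs each cell to be erased with a small probability. We therefore apply it to a process with slightly larger probabilities, and recover the original process from the sets that survive. This uses the conditional probability bound behind~\cite[Lemma 2.2]{Spinka}.

The second step is related to Talagrand's thinning problem. A random set is called $q$-spread if it contains each $S$ with probability at most $q^{|S|}$. Fang and Wang~\cite{FW}, building on work of Li~\cite{Li}, proved that a suitable independent thinning of a spread set is dominated by a product measure of comparable density; see also Park and Talagrand~\cite{PT}. The use of thinning and biased Fourier expansions to turn covering bounds into domination is due to these works. In our setting the covering bound holds only on separated sets, and the target measure both is hierarchical and reveals part of the process. We prove everything that we need, apart from Strassen's theorem.

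\bigskip
\noindent\textbf{Open problems.}
\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold on every countable amenable group?
\item When $\sigma=0$, is $\hat X$ finitarily isomorphic to an IID process?
\end{enumerate}

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:dom} contains estimates on covering probabilities and the couplings. In Section~\ref{sec:coding} we prove the necessity of $\sigma=0$, then construct the coding for a fixed hierarchy and in general, and finally deduce the other results.

\section{Stochastic domination}\label{sec:dom}

\subsection{Covering probabilities}

We write $\sigma_r(q)$ and $\sigma(q)$ for the quantities defined by another invariant family $(q_A)$.

\begin{lemma}\label{lem:tilt}
Let $(w_A)$ be invariant with $w_A\ge1$, and suppose that $\sum_{A\ni0}p_Aw_A^a<\infty$ for some $a>1$. If $q_A\le w_Ap_A$ for all $A$, then $\sigma(q)\le\sigma^{1-1/a}$.
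\end{lemma}
\begin{proof}
By monotonicity we may assume that $q_A\ge p_A$. Fix $S$ and $r$, and consider only the sets of diameter greater than $r$ which meet $S$. Under either law, finitely many of them are included, and the likelihood ratio is at most $\prod_Aw_A^{X_A}$. By H\"older's inequality,
\[ \P_q(S\subset\bar X^{>r})\le\P_p(S\subset\bar X^{>r})^{1-1/a}\exp\Big(\frac{|S|}a\sum_{A\ni0,\ \diam A>r}p_Aw_A^a\Big). \]
The last sum tends to zero as $r\to\infty$.
\end{proof}

The next lemma also follows from the proof of~\cite[Theorem 1.5]{Spinka}. We include a short argument.

\begin{lemma}\label{lem:moment}
If $\sigma<1$, then~\eqref{eq:some} holds.
\end{lemma}
\begin{proof}
Fix $r$ with $\sigma_r<1$. Every finite $S$ has an $r$-separated subset of size at least $|S|/(r+1)^d$, so there is $a>0$ such that $\P(S\subset\bar X^{>r})\le e^{-a|S|}$ for all $S$. Choose $t>0$ with $e^{-t}+e^{-a}\le e^{-a/2}$. For a box $\Lambda$,
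\begin{equation}\label{eq:laplace}
\E e^{-t|\Lambda\setminus\bar X^{>r}|}\le\E\prod_{v\in\Lambda}\big(e^{-t}+\1_{\{v\in\bar X^{>r}\}}\big)\le e^{-a|\Lambda|/2}.
\end{equation}
Choose $\beta>0$ with $te^{-\beta}\le a/4$. Let $\cF$ consist of finitely many translation classes of sets of size $n$ and diameter greater than $r$, and suppose that $u:=\sum_{A\in\cF,\,A\ni0}p_A>0$. The union of a Poisson process on $\cF$ with intensities $p_A$ is dominated by $\bar X^{>r}$, so it satisfies~\eqref{eq:laplace} too.

Multiply these intensities by $\beta/u$. Each site is now uncovered with probability $e^{-\beta}$. On the sets meeting $\Lambda$, the relative entropy of the new law with respect to the old one is $(1+o(1))\frac{|\Lambda|}n(\beta\log\frac\beta u-\beta+u)$ as $\Lambda\uparrow\Z^d$. Jensen's inequality and~\eqref{eq:laplace} give
\[ \frac a2\le te^{-\beta}+\frac1n\Big(\beta\log\frac\beta u+u\Big). \]
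Since $u\le\sum_{A\ni0}p_A$, it follows that $u\le Ce^{-an/(4\beta)}$, with $C$ independent of $n$ and $\cF$. This gives~\eqref{eq:some}, as only finitely many sets of diameter at most $r$ contain $0$.
\end{proof}

\begin{remark}\label{rem:explicit}
Define
\[ \Sigma_r(S):=\sum_{\{S_1,\dots,S_j\}}\ \prod_{i=1}^j\ \sum_{A\supset S_i,\ \diam A>r}p_A , \]
where the first sum is over all partitions of $S$. Then $\sigma=0$ if and only if the supremum of $\Sigma_r(S)^{1/|S|}$ over $r$-separated $S$ tends to zero. Indeed, $\P(S\subset\bar X^{>r})\le\Sigma_r(S)$ by a union bound. Conversely, $\Sigma_r(S)=\E\prod_{v\in S}M_v$, where $M_v$ counts the sets containing $v$ in a Poisson process with intensities $p_A\1_{\{\diam A>r\}}$. Under~\eqref{eq:some}, we have $\E\prod_{v\in S}M_v^2\le C^{|S|}$, since $M_v^2\le 2\lambda^{-2}e^{\lambda M_v}$. Hence $\Sigma_r(S)^2\le C^{|S|}\,\P(S\subset\bar X^{>r})$ by Cauchy--Schwarz.
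\end{remark}

\subsection{Two coupling lemmas}

Below, $\|\cdot\|$ applied to a function denotes its $L^2$ norm.

\begin{lemma}\label{lem:signed}
Let $(\Omega,\mu)$ and $(\cZ,\pi)$ be finite probability spaces, and let $\Gamma(\omega)\subset\cZ$ for each $\omega\in\Omega$. Let $J\colon\R^\cZ\to\R^\Omega$ be linear. Suppose that $\mu(Jf)=\pi(f)$ and $\|Jf\|\le\|f\|$ for all $f$, and that $Jf(\omega)$ depends only on the values of $f$ on $\Gamma(\omega)$. Then there is a coupling of $\omega\sim\mu$ and $z\sim\pi$ under which $z\in\Gamma(\omega)$ almost surely.
\end{lemma}
\begin{proof}
For $F\subset\cZ$, let $F':=\{\omega:\Gamma(\omega)\cap F\ne\emptyset\}$. By Strassen's theorem~\cite{Strassen}, which here is the weighted form of Hall's theorem, it suffices to show that $\pi(F)\le\mu(F')$ for all $F$. As $J\1_F$ vanishes outside $F'$,
\[ \pi(F)=\mu(J\1_F)\le\mu(F')^{1/2}\|J\1_F\|\le\mu(F')^{1/2}\pi(F)^{1/2}. \qedhere \]
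\end{proof}

The second lemma is a variant of~\cite[Lemma 2.2]{Spinka}.

\begin{lemma}\label{lem:recover}
Let $E$ and $\cF$ be finite sets, and let $E(A)\subset E$ for each $A\in\cF$. Let $t_e\in(0,1]$ and $p_A,q_A\in[0,1]$ satisfy
\[ p_A\le q_A\prod_{e\in E(A)}t_e\qquad\text{and}\qquad t_e^+:=t_e+\sum_{A:\,e\in E(A)}q_A\le1 . \]
Let $(O,X)$ consist of a random subset of $E$ and a random element of $\{0,1\}^\cF$, with all coordinates independent and with parameters $(t_e)$ and $(p_A)$. Define $(O^+,X')$ in the same way using $(t_e^+)$ and $(q_A)$. Then the two pairs can be coupled so that
\[ X\le X'\qquad\text{and}\qquad O^*:=O\cup\bigcup_{A:\,X_A=1}E(A)\subset O^+ . \]
\end{lemma}
\begin{proof}
Condition on $O^*$ and on $(X_B)_{B\ne A}$. If $E(A)\not\subset O^*$, then $X_A=0$. Otherwise, let $\kappa$ be the product of $t_e$ over those $e\in E(A)$ which lie in no $E(B)$ with $B\neq A$ and $X_B=1$. The conditional probability that $X_A=1$ is then
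\[ \frac{p_A}{p_A+(1-p_A)\kappa}\le\frac{p_A}\kappa\le q_A . \]
So, given $O^*$, the vector $X$ is dominated by the product measure with parameters $(q_A)$. We may therefore construct $X'\ge X$ with this law, independent of $O^*$.

The same computation on $E\setminus\{e\}$ gives $\P(X_A=1\mid O^*\setminus\{e\})\le q_A$. A union bound yields $\P(e\in O^*\mid O^*\setminus\{e\})\le t_e^+$, so $O^*$ is dominated by $O^+$. Sample $O^+\supset O^*$ from a monotone coupling, conditionally independently of everything else given $O^*$. Then $O^+$ and $X'$ are independent.
\end{proof}

\subsection{Domination along a hierarchy}\label{sec:hier}

A \textbf{hierarchy} consists of partitions $\cP_1,\cP_2,\dots$ of $\Z^d$ into finite sets, each refining the next, and disjoint families $\cA_1,\cA_2,\dots$ of finite sets, such that every $A\in\cA_k$ is contained in a member of $\cP_{k+1}$. We call $\cA_k$ the $k$-th \textbf{layer}, and the members of $\cP_k$ the \textbf{$k$-cells}. Cells of different levels are regarded as distinct objects. The children of a $k$-cell are the $(k-1)$-cells inside it.

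Fix $s\in(0,1]$ and set
\[ \theta_k:=s2^{-k-2},\qquad\eps_k:=4^{-k},\qquad b_k:=\theta_k\eps_k/7 . \]
Suppose we are also given probabilities $q_A$ for the sets in the layers, densities $\delta_k\in(0,1)$ and positive integers $m_k$. Consider the following independent random objects:
\begin{itemize}
\item a Bernoulli variable $X'_A$ of parameter $q_A$ for each set $A$ in a layer;
\item a coin for each $k$-cell, which declares it \emph{closed} with probability $\theta_k$ and \emph{open} otherwise;
\item a Bernoulli site percolation $W_k\subset\Z^d$ of density $\delta_k$ for each $k\ge2$.
\end{itemize}
Put
\[ \bar X'_k:=\bigcup\{A\in\cA_k:X'_A=1\},\qquad Y_k:=\bigcup_{j\ge k}\big(\bar X'_j\cup W_{j+1}\big). \]
Our hypothesis is that for every $k\ge2$, all disjoint finite families $I_1,I_2$ of $k$-cells, and every choice of points $x_Q\in Q$ for $Q\in I_1$,
\begin{equation}\label{eq:hyp}
\P\big(x_Q\in Y_k\text{ for all }Q\in I_1,\ \ |Y_k\cap Q|>m_k\text{ for all }Q\in I_2\big)^{2^{-k}}\le(b_k\delta_k^{m_k})^{|I_1|}\,b_k^{|I_2|}.
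\end{equation}

The \textbf{content} $\omega_Q$ of a $k$-cell $Q$ consists of the coins of the cells of level less than $k$ inside $Q$, and the variables $X'_A$ for the sets $A\subset Q$ in layers less than $k$. It takes values in a finite probability space $\Omega_Q$, which is trivial when $k=1$. For $k\ge2$, the content of $Q$ is made of the following independent parts: the content and the coin of each child, and the variables of layer $k-1$ in $Q$.

We next define a finite probability space $(\cZ_Q,\pi_Q)$ of \textbf{states}. A $1$-cell has the single state $*$. For a $k$-cell with $k\ge2$, let $\cZ_Q$ be the disjoint union of
\[ \cZ_Q^\res:=\Omega_Q\times\{w:w\subset Q\}\qquad\text{and}\qquad\cZ_Q^\unr:=\prod_{P\text{ child of }Q}\cZ_P , \]
whose elements are called resolved and unresolved states. Let $\pi_Q^\res$ be the law of $(\omega_Q,W_k\cap Q)$, let $\pi_Q^\unr:=\bigotimes_P\pi_P$, and let $\pi_Q:=\frac12\pi_Q^\res+\frac12\pi_Q^\unr$.

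Finally, we define when a state \textbf{allows} a pair $(\omega,y)$ with $\omega\in\Omega_Q$ and $y\subset Q$. One should think of $y$ as the part of $Q$ covered by the higher layers.
\begin{itemize}
\item The state $*$ allows every pair.
\item A resolved state $(\omega',w)$ allows $(\omega,y)$ if $\omega'=\omega$ and $y\subset w$.
\item An unresolved state $(z_P)_P$ allows $(\omega,y)$ if each $z_P$ allows $(\omega_P,y_P)$, where
\begin{equation}\label{eq:pass}
y_P:=\begin{cases}(y\cup\bar X'_{k-1})\cap P&\text{if $P$ is open},\\ \emptyset&\text{if $P$ is closed}.\end{cases}
\end{equation}
Here $\omega_P$, the coin of $P$ and $\bar X'_{k-1}\cap Q$ are read from $\omega$.
\end{itemize}
By induction, a state which allows $(\omega,y)$ also allows $(\omega,y')$ for every $y'\subset y$.

\begin{prop}\label{prop:coupling}
Assume~\eqref{eq:hyp}. For every cell $Q$ of level at least $2$, there is a coupling of $(\omega,w)\sim\pi_Q^\res$ and $z\sim\pi_Q^\unr$ under which $z$ allows $(\omega,w)$ almost surely.
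\end{prop}

The proof uses positive semidefinite quadratic forms on finite-dimensional spaces, ordered pointwise. Their tensor product is the form given by the tensor product of their matrices. Recall that tensor products preserve this order, and that $\bigotimes_i\|T_i\,\cdot\,\|^2=\|(\bigotimes_iT_i)\,\cdot\,\|^2$ for linear maps $T_i$ into $L^2$ spaces.

\begin{proof}
For every $k$-cell $Q$ and every $y\subset Q$, we construct a linear map $T_{Q,y}$ from functions on $\cZ_Q$ to functions of the content and the coin of $Q$. Define the forms
\[ \sM_Q(g):=\pi_Q(g)^2,\qquad\sV_Q(g):=\Var_{\pi_Q}(g),\qquad\sV_{Q,y}(g):=\Var(T_{Q,y}g). \]
The maps will have the following properties.
\begin{enumerate}[(T1)]
\item $T_{Q,y}1=1$ and $\E T_{Q,y}g=\pi_Q(g)$.
\item Suppose that the content is $\omega$. If $Q$ is open, then $T_{Q,y}g$ depends only on the values of $g$ at states allowing $(\omega,y)$. If $Q$ is closed, then it depends only on the values at states allowing $(\omega,\emptyset)$.
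\item Let $I$ be a finite family of $k$-cells. Let $Y$ be a random set stochastically dominated by $Y_k$, and let $\Phi\ge0$ be any bounded random variable on the same probability space. Then
\[ \E\Big[\Phi\bigotimes_{Q\in I}\sV_{Q,Y\cap Q}\Big]\le\|\Phi\|_{L^{2^k}}\,(1-\eps_k)^{|I|}\bigotimes_{Q\in I}\sV_Q . \]
\end{enumerate}
For $k=1$, take $T_{Q,y}g:=g(*)$. All variances vanish, and the properties hold. Now let $k\ge2$ and suppose that the maps have been constructed at level $k-1$. We abbreviate $\theta_k,\eps_k,b_k,\delta_k,m_k$ to $\theta,\eps,b,\delta,m$.

\medskip\noindent\emph{Step 1: the coupling at level $k$.}
For a function $f$ on $\cZ_Q^\unr$ and $y\subset Q$, define a function on $\Omega_Q$ by
\[ J_yf:=\Big(\bigotimes_{P\text{ child of }Q}T_{P,\,(y\cup\bar X'_{k-1})\cap P}\Big)f . \]
By (T1), $J_y1=1$ and $\E J_yf=\pi_Q^\unr(f)$. By (T2), $J_yf(\omega)$ depends only on the values of $f$ at states allowing $(\omega,y)$. Put $\sN_{Q,y}(f):=\|J_yf\|^2$.

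Let $I$ be a finite family of $k$-cells, and let $P$ range over all their children. The variables of layer $k-1$ in different $k$-cells are independent. Hence, for a deterministic $y\subset\Z^d$,
\[ \bigotimes_{Q\in I}\sN_{Q,y\cap Q}=\E\bigotimes_P\big(\sM_P+\sV_{P,\,(y\cup\bar X'_{k-1})\cap P}\big). \]
If $Y$ is dominated by $W_k\cup Y_k$, then its union with an independent copy of $\bar X'_{k-1}$ is dominated by $Y_{k-1}$. Expand the last product and apply (T3) at level $k-1$ to each term. For every such $Y$ and every bounded $\Psi\ge0$ on the same space, we obtain
\begin{equation}\label{eq:N}
\E\Big[\Psi\bigotimes_{Q\in I}\sN_{Q,Y\cap Q}\Big]\le\|\Psi\|_{L^{2^{k-1}}}\bigotimes_P\big(\sM_P+(1-4\eps)\sV_P\big)\le\|\Psi\|_{L^{2^{k-1}}}\bigotimes_{Q\in I}\|\cdot\|^2_{L^2(\pi_Q^\unr)} .
\end{equation}
Define a function on $\cZ_Q^\res$ by $Jf(\omega,w):=J_wf(\omega)$. Apply the first inequality in~\eqref{eq:N} with $I=\{Q\}$, $\Psi=1$ and $Y=W_k$. In the expansion of the middle expression, every term other than $\bigotimes_P\sM_P$ carries a factor of at most $1-4\eps$. Thus
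\begin{equation}\label{eq:J}
\pi_Q^\res(Jf)=\pi_Q^\unr(f)\qquad\text{and}\qquad\Var(Jf)\le(1-4\eps)\Var(f).
\end{equation}
Lemma~\ref{lem:signed} now gives the required coupling for $Q$. It remains to continue the induction.

\medskip\noindent\emph{Step 2: the maps at level $k$.}
Write $g^\res$ and $g^\unr$ for the restrictions of $g\colon\cZ_Q\to\R$ to resolved and unresolved states, and put $Gg:=\frac12(g^\res+Jg^\unr)$. Then $G1=1$ and $\pi_Q^\res(Gg)=\pi_Q(g)$. By~\eqref{eq:J} and Cauchy--Schwarz,
\begin{equation}\label{eq:G}
\Var(Gg)\le\tfrac14\Big(\sqrt{\Var g^\res}+\sqrt{(1-4\eps)\Var g^\unr}\Big)^2\le\tfrac{2-4\eps}4\big(\Var g^\res+\Var g^\unr\big)\le(1-2\eps)\sV_Q(g).
\end{equation}
Define
\[ K_yg(\omega):=\begin{cases}\E\big[Gg\big(\omega,(W_k\cap Q)\cup y\big)\big]&\text{if }|y|\le m,\\ J_yg^\unr(\omega)&\text{if }|y|>m,\end{cases} \]
where the expectation is over $W_k$ only. In both cases $K_y1=1$, and $K_yg(\omega)$ depends only on the values of $g$ at states allowing $(\omega,y)$. Let $\xi:=1$ if $Q$ is open and $\xi:=-(1-\theta)/\theta$ if $Q$ is closed. Then $\xi$ is independent of $\omega_Q$, with $\E\xi=0$ and $\E\xi^2\le1/\theta$. Set
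\[ T_{Q,y}g:=K_\emptyset g+\xi\,(K_yg-K_\emptyset g). \]
This equals $K_yg$ when $Q$ is open, and its mean is $\E K_\emptyset g=\pi_Q(g)$. So (T1) and (T2) hold. Since $K_\emptyset g$ is a conditional expectation of $Gg$, \eqref{eq:G} gives
\begin{equation}\label{eq:T}
\sV_{Q,y}(g)\le(1-2\eps)\sV_Q(g)+\theta^{-1}\|K_yg-K_\emptyset g\|^2 .
\end{equation}

\medskip\noindent\emph{Step 3: a bound for one cell.}
Expand $Gg(\omega,w)=\sum_{S\subset Q}a_S(\omega)\chi_S(w)$ in the orthonormal basis
\[ \chi_S(w):=\prod_{x\in S}\frac{\1_{\{x\in w\}}-\delta}{\sqrt{\delta(1-\delta)}} . \]
For $x\in Q$, let $\sF_x(g):=\sum_{S\ne\emptyset,\ \min S=x}\|a_S\|^2$, where the minimum is lexicographic. These are positive semidefinite forms, and $\sum_{x\in Q}\sF_x\le\sV_Q$ by~\eqref{eq:G}. If $|y|\le m$, then
\[ K_yg-K_\emptyset g=\sum_{\emptyset\ne S\subset y}\Big(\frac{1-\delta}\delta\Big)^{|S|/2}a_S . \]
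As $\sum_{S\subset y}(\frac{1-\delta}\delta)^{|S|}=\delta^{-|y|}$, Cauchy--Schwarz gives $\|K_yg-K_\emptyset g\|^2\le\delta^{-m}\sum_{x\in y}\sF_x(g)$.

For every $y\subset Q$, define $\sH_{Q,y}(g):=2\sN_{Q,y}(g^\unr-\pi_Q(g))+2\sV_Q(g)$. If $|y|>m$, then subtracting the constant $\pi_Q(g)$ from $g$ shows that $\|K_yg-K_\emptyset g\|^2\le\sH_{Q,y}(g)$. Combining the two cases with~\eqref{eq:T}, we have for every $y$ that
\begin{equation}\label{eq:cell}
\sV_{Q,y}\le(1-2\eps)\sV_Q+\theta^{-1}\delta^{-m}\sum_{x\in Q}\1_{\{x\in y\}}\sF_x+\theta^{-1}\1_{\{|y|>m\}}\sH_{Q,y}.
\end{equation}
Note that $\|g^\unr-\pi_Q(g)\|^2_{L^2(\pi^\unr_Q)}\le2\sV_Q(g)$. Expanding a product of the forms $\sH$ and applying~\eqref{eq:N} to each term therefore gives, for $I$, $Y$ and $\Psi$ as in~\eqref{eq:N},
\begin{equation}\label{eq:H}
\E\Big[\Psi\bigotimes_{Q\in I}\sH_{Q,Y\cap Q}\Big]\le\|\Psi\|_{L^{2^{k-1}}}\,6^{|I|}\bigotimes_{Q\in I}\sV_Q .
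\end{equation}

\medskip\noindent\emph{Step 4: proof of (T3).}
Take the tensor product of~\eqref{eq:cell} over $Q\in I$, with $y=Y\cap Q$, and expand. A term is indexed by a partition $I=I_0\cup I_1\cup I_2$ and points $x_Q\in Q$ for $Q\in I_1$. It equals
\[ (1-2\eps)^{|I_0|}(\theta\delta^m)^{-|I_1|}\theta^{-|I_2|}\,\1_\cE\ \bigotimes_{Q\in I_0}\sV_Q\otimes\bigotimes_{Q\in I_1}\sF_{x_Q}\otimes\bigotimes_{Q\in I_2}\sH_{Q,Y\cap Q}, \]
where $\cE$ is the event in~\eqref{eq:hyp} with $Y$ in place of $Y_k$. This event is increasing, so H\"older's inequality and~\eqref{eq:hyp} give
\[ \|\Phi\1_\cE\|_{L^{2^{k-1}}}\le\|\Phi\|_{L^{2^k}}\,\P(\cE)^{2^{-k}}\le\|\Phi\|_{L^{2^k}}\,(b\delta^m)^{|I_1|}b^{|I_2|}. \]
The forms indexed by $I_0\cup I_1$ are deterministic. Apply~\eqref{eq:H} to $I_2$ with $\Psi=\Phi\1_\cE$. Then sum over the points $x_Q$, using $\sum_x\sF_x\le\sV_Q$, and over the partitions of $I$. The result is
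\[ \E\Big[\Phi\bigotimes_{Q\in I}\sV_{Q,Y\cap Q}\Big]\le\|\Phi\|_{L^{2^k}}\Big(1-2\eps+\frac b\theta+\frac{6b}\theta\Big)^{|I|}\bigotimes_{Q\in I}\sV_Q . \]
Since $7b/\theta=\eps$, this is (T3).
\end{proof}

\section{Finitary coding}\label{sec:coding}

\subsection{The necessity of the covering condition}

\begin{lemma}\label{lem:necessary}
Let $Y$ be an FFIID random subset of $\Z^d$ which stochastically dominates $\bar X^{>r}$ for some $r$. Then $\sigma\le\P(0\in Y)$.
\end{lemma}
\begin{proof}
Let $R_v$ be the coding radius at $v$. The event $\{v\in Y\}\cup\{R_v>n\}$ depends only on the IID variables within distance $n$ of $v$. These events are independent as $v$ ranges over a $2n$-separated set. Hence $\sigma_{2n}\le\P(0\in Y)+\P(R_0>n)$ whenever $2n\ge r$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
If $\hat X$ is FFIID, then so is $\bar X^{>r}$ for every $r$. By Lemma~\ref{lem:necessary}, $\sigma\le\P(0\in\bar X^{>r})$, which tends to zero as $r\to\infty$.
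\end{proof}

\subsection{The case of a fixed hierarchy}

We use the setting of Section~\ref{sec:hier}. Attach an independent uniform random variable to each cell. It supplies all the independent random choices made at that cell.

\begin{prop}\label{prop:sampling}
Assume~\eqref{eq:hyp}. Assume also that $\sum_k\delta_k<\infty$, that $q_A=p_Ae^{s|A|}$ for all sets in the layers, and that
\begin{equation}\label{eq:rare}
\sum_{i\ge k}\ \sum_{A\in\cA_i,\ A\cap Q\ne\emptyset}q_A\le\theta_k\qquad\text{for every $k$ and every $k$-cell }Q .
\end{equation}
Then independent Bernoulli variables $X_A$ of parameters $p_A$, for $A\in\bigcup_k\cA_k$, can be sampled from the uniform variables by a procedure with the following properties.
\begin{enumerate}[\rm(i)]
\item The operations at a $k$-cell $Q$ use only the cells of level at most $k$ inside $Q$, their uniform variables, and the sets of layers less than $k$ inside $Q$. They commute with translations of these data.
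\item For every $v$, almost surely, the operations at some cell containing $v$ determine $X_A$ for all $A\ni v$ in all layers.
\end{enumerate}
\end{prop}

\begin{proof}
Each coupling used below at a $k$-cell is a solution of a finite problem determined by the cells and the layers less than $k$ inside it. There are countably many such problems. We fix one solution for each translation class of solvable problems, which ensures (i).

\medskip\noindent\emph{Step 1: sampling the states.}
Put $Z_Q:=*$ for every $1$-cell. At a higher cell $Q$, suppose that the states $(Z_P)_P$ of the children have been sampled, and toss a fair coin. On tails, put $Z_Q:=(Z_P)_P$. On heads, call $Q$ resolved, and sample $Z_Q\in\cZ_Q^\res$ from the coupling of Proposition~\ref{prop:coupling}, conditioned on $z=(Z_P)_P$. By induction, the states of the cells of any one level are independent, with laws $\pi_Q$.

In both cases, every pair allowed by $Z_Q$ is allowed by $(Z_P)_P$. Suppose that an $n$-cell is resolved with state $(\omega,w)$, which allows $(\omega,\emptyset)$. Descending by~\eqref{eq:pass}, we find that the state of each $k$-cell $Q$ inside it, $k<n$, allows $(\omega_Q,y_Q)$, where
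\begin{equation}\label{eq:y}
y_Q:=\bigcup_{j=k}^{n-1}\big\{v\in Q\cap\bar X'_j:\text{ the cells of levels }k,\dots,j\text{ containing }v\text{ are open}\big\}
\end{equation}
is computed from $\omega$. If $Q$ is itself resolved, with state $(\omega',w')$, this means that $\omega'=\omega_Q$ and $y_Q\subset w'$.

The contents recorded by resolved cells are therefore consistent. Almost surely every cell has infinitely many resolved ancestors, so these contents define all the variables $X'_A$ and all the open/closed coins.

We check that they have the product law of Section~\ref{sec:hier}. Fix $\ell$ cells of a common level, and let $\cE_n$ be the event that all their ancestors of level $n$ are resolved. Given $\cE_n$, the contents of these $\ell$ cells have the correct joint law. The event $\cE_n$ has positive probability and is independent of everything sampled below level $n$. With probability tending to one as $n\to\infty$, the $\ell$ contents were already determined below level $n$. So their unconditional law is correct as well.

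Call $A\in\cA_j$ \emph{alive} if $X'_A=1$ and all cells of level at most $j$ which meet $A$ are open. Fix $v$. The probability that the $k$-cell containing $v$ has a resolved state $(\omega,w)$ with $v\in w$ is $\delta_k/2$. By Borel--Cantelli, there is almost surely a $k$ such that
\begin{equation}\label{eq:stop}
\text{the $k$-cell containing $v$ has a resolved state $(\omega,w)$ with }v\notin w .
\end{equation}
By~\eqref{eq:y}, on this event no alive set of any layer $j\ge k$ contains $v$.

\medskip\noindent\emph{Step 2: selecting from the alive sets.}
For a $j$-cell $Q$ and $k\ge1$, put
\[ t_Q^k:=1-\theta_j-\sum_{i=j}^{k-1}\ \sum_{A\in\cA_i,\ A\cap Q\ne\emptyset}q_A . \]
By~\eqref{eq:rare}, $t_Q^k\ge1-2\theta_j$. Let $O^1$ be the collection of all open cells. We construct collections $O^1\supset O^2\supset\cdots$, and the variables $X_A$ one layer at a time. Before stage $k$, the following variables will be mutually independent: the $X_A$ of layers less than $k$, with parameters $p_A$; the indicators of $O^k$, with parameters $t_Q^k$; and the $X'_A$ of layers at least $k$. This holds for $k=1$ by Step 1.

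Stage $k$ is carried out separately in each $(k+1)$-cell. Let $E$ be the collection of cells of level at most $k$ inside it, let $\cF$ be the collection of sets of layer $k$ inside it, and let $E(A)$ consist of the members of $E$ which meet $A$. Since $A$ meets at most $|A|$ cells of each level,
\[ \prod_{Q\in E(A)}t_Q^{k+1}\ge\prod_{j\ge1}(1-2\theta_j)^{|A|}\ge\exp\Big(-4|A|\sum_{j\ge1}\theta_j\Big)=e^{-s|A|}. \]
Hence Lemma~\ref{lem:recover} applies with $t=t^{k+1}$ and $t^+=t^k$. Take $(O^+,X')$ to be $(O^k\cap E,(X'_A)_{A\in\cF})$, and sample $(O^{k+1}\cap E,(X_A)_{A\in\cF})$ from the conditional law of $(O,X)$ under that coupling. Cells of level greater than $k$ keep their status. The independence statement then holds before stage $k+1$.

The resulting $X_A$ are independent with parameters $p_A$. If $X_A=1$, then $A$ is alive, because $X'_A=1$ and $E(A)\subset O^k\subset O^1$. So on the event~\eqref{eq:stop}, we know that $X_A=0$ for all $A\ni v$ in layers at least $k$. The remaining $X_A$ with $A\ni v$ are computed in stages $1,\dots,k-1$ from the recorded content of the $k$-cell of $v$ and the uniform variables inside it. This proves (ii).
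\end{proof}

\subsection{The general case (Theorem~\ref{thm:main})}

Let $D:=8^d$. A random partition is FFIID if the process which records the cell of each site, relative to that site, is FFIID. The following lemma extends the construction in~\cite[Lemma 3.2]{Spinka}.

\begin{lemma}\label{lem:partition}
Let $r\ge1$, and let $\cP^1,\dots,\cP^D$ be jointly FFIID partitions of $\Z^d$ with cells of diameter at most $L$. Then they have coarsenings, jointly FFIID with them, whose cells have diameter at most $4r+6L$, and such that every ball of radius $r$ meets at most $D$ cells of each coarsening and lies in a single cell of at least one of them.
\end{lemma}
\begin{proof}
Put $\rho:=r+L$. Select a maximal $\rho$-separated set $\cN$ greedily, in the order given by fresh IID uniform labels. A ball of radius $4\rho$ is covered by $D$ boxes of diameter $\rho$, so it contains at most $D$ points of $\cN$. We may therefore color $\cN$ greedily with $D$ colors, in the same order, so that distinct points within distance $4\rho$ have different colors. Both procedures are finitary, since almost surely there is no infinite path with bounded steps and decreasing labels.

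Let $\phi_i(v)$ be the point of color $i$ within distance $2\rho$ of $v$, if there is one; it is then unique. Otherwise, let $\phi_i(v)$ be the lexicographically first point of $\cN$ within distance $\rho$ of $v$. Coarsen $\cP^i$ by merging the cells $Q$ having the same value of $\phi_i(\min Q)$. The new cells have diameter at most $4\rho+2L$.

If $Q\in\cP^i$ meets the ball of radius $r$ around $v$, then $\min Q$ is within distance $\rho$ of $v$. So $\phi_i(\min Q)$ is within distance $3\rho$ of $v$, which leaves at most $D$ possibilities. Finally, take $z\in\cN$ within distance $\rho$ of $v$. If $i$ is the color of $z$, then $\phi_i(\min Q)=z$ for all such $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Suppose that $\sigma=0$. By Lemma~\ref{lem:moment}, there is $s\in(0,1]$ such that
\[ \tau(N):=\sum_{A\ni0,\ \diam A>N}p_Ae^{2s|A|} \]
is finite and tends to zero as $N\to\infty$. Put $q_A:=\min\{\frac12,p_Ae^{s|A|}\}$. Lemma~\ref{lem:tilt} with $a=2$ gives $\sigma(q)=0$. Let $\theta_n$ and $b_n$ be as in Section~\ref{sec:hier}.

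\medskip\noindent\emph{Step 1: the scales.}
Start with $N_0=L_0=0$ and $\tilde\delta_1=\frac12$. For $n=1,2,\dots$, make the following choices in order.
\begin{enumerate}
\item Choose a positive integer $\tilde m_n$ with $e^{2-s\tilde m_n}\le b_n^{2^{n+1}}$, and put $\eta_n:=(b_n\tilde\delta_n^{\tilde m_n})^{2^{n+1}}$.
\item Choose an integer $r_n>N_{n-1}$ with $\sigma_{r_n}(q)\le\frac12\eta_n^D$, and put $L_n:=4r_n+6L_{n-1}$.
\item Choose an integer $N_n>r_n$ with $(L_n+1)^d\,\tau(N_n)\le\theta_n$.
\item Put $\tilde\delta_{n+1}:=\frac14\min\{\tilde\delta_n,\ \eta_n^D,\ (L_n+1)^{-d}\}$.
\end{enumerate}
In particular, $q_A=p_Ae^{s|A|}$ whenever $\diam A>N_1$. Let $\cP_0^1,\dots,\cP_0^D$ be the partitions into singletons. Obtain $(\cP_n^i)_i$ from $(\cP_{n-1}^i)_i$ by Lemma~\ref{lem:partition} with $r=r_n$. The cells of $\cP_n^i$ have diameter at most $L_n$. We now condition on all these partitions.

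\medskip\noindent\emph{Step 2: covering estimates.}
Let $B_n$ be the union of the sets of diameter greater than $N_n$, included with probabilities $q_A$, and an independent percolation of density $2\tilde\delta_{n+1}$. Let $I$ be a finite family of cells of $\cP_n^i$.

Choose a point $x_Q\in Q$ for each $Q\in I$. A ball of radius $r_n$ contains at most $D$ of these points, so they have an $r_n$-separated subset $S$ of size at least $|I|/D$. Summing over the part of $S$ that is covered by the percolation, we get
\begin{equation}\label{eq:light}
\P(x_Q\in B_n\text{ for all }Q\in I)\le\big(\sigma_{r_n}(q)+2\tilde\delta_{n+1}\big)^{|S|}\le\eta_n^{|I|}.
\end{equation}
Next, the union $\Lambda$ of the cells in $I$ has size at most $(L_n+1)^d|I|$. Therefore
\[ \E e^{s|B_n\cap\Lambda|}\le\exp\Big(|\Lambda|\big(\tau(N_n)+2\tilde\delta_{n+1}(e^s-1)\big)\Big)\le e^{2|I|}, \]
and Markov's inequality gives
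\begin{equation}\label{eq:heavy}
\P(|B_n\cap Q|>\tilde m_n\text{ for all }Q\in I)\le b_n^{2^{n+1}|I|}.
\end{equation}

\medskip\noindent\emph{Step 3: finitely many hierarchies.}
Let $n\ge1$. A set $A$ with $N_n<\diam A\le N_{n+1}$ lies in a ball of radius $r_{n+2}$, and hence in a cell of $\cP_{n+2}^i$ for some $i$. Assign it to a family $\cA_n^i$, using the least such $i$. For each $i\in\{1,\dots,D\}$ and $\iota\in\{0,1\}$, define a hierarchy and its parameters by
\[ (\cP_k,\cA_k,m_k,\delta_k):=(\cP_n^i,\cA_n^i,\tilde m_n,\tilde\delta_n),\qquad\text{where }n=2k-\iota . \]
Every set of diameter greater than $N_1$ belongs to exactly one layer of exactly one of these $2D$ hierarchies.

Each hierarchy satisfies the hypotheses of Proposition~\ref{prop:sampling}. The $\delta_k$ are summable. Since $n\ge k$, the choice of $N_n$ gives~\eqref{eq:rare}. The set $Y_k$ is stochastically dominated by $B_n$, because $\sum_{j>n}\tilde\delta_j\le2\tilde\delta_{n+1}$. By Cauchy--Schwarz, \eqref{eq:light} and~\eqref{eq:heavy}, the probability in~\eqref{eq:hyp} is at most
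\[ \Big((b_n\delta_k^{m_k})^{|I_1|}\,b_n^{|I_2|}\Big)^{2^n}. \]
As $n\ge k$ and $b_n\le b_k<1$, this implies~\eqref{eq:hyp}.

\medskip\noindent\emph{Step 4: the coding.}
Run the procedure of Proposition~\ref{prop:sampling} independently in each hierarchy. Its uniform variables are taken from an IID process independent of the partitions: each site carries one variable for each hierarchy and level, and a cell uses the variable at its lexicographically minimal site. Sample each $X_A$ with $\diam A\le N_1$ directly, from a further independent variable at $\min A$.

Given the partitions, the resulting $X_A$ are independent with parameters $p_A$. So they have the correct law unconditionally. The construction commutes with translations by Proposition~\ref{prop:sampling}(i).

To find $\hat X_0$, inspect in each hierarchy the successive cells containing $0$, until~\eqref{eq:stop} occurs. Then inspect the finitely many sets of diameter at most $N_1$ that contain $0$. This involves finitely many cells and sets. The cells, and the assignment of these sets to layers, are finitary functions of the IID input. Hence $\hat X$ is FFIID.
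\end{proof}

\subsection{Changing the intensity (Theorem~\ref{thm:intensity})}

\begin{proof}[Proof of Theorem~\ref{thm:intensity}]
The probabilities $q_A:=1-(1-p_A)^c$ satisfy $q_A\le\max\{1,c\}p_A$ and $p_A\le\max\{1,1/c\}q_A$. Apply Lemma~\ref{lem:tilt} in both directions with constant $w_A$, and let $a\to\infty$. This shows that $\sigma(q)=\sigma$. Thus (a) implies (b) by Theorem~\ref{thm:main}, and the last assertion of the theorem follows from Lemma~\ref{lem:necessary}. Since $\P(0\in\bar X^{(c)})\to0$ as $c\to0$, it also follows that (b) implies (a).

As $\sigma$ is monotone in the probabilities, (a) implies (d). Statement (c) is a special case of (d). Finally, (c) implies (a) by Lemma~\ref{lem:necessary}.
\end{proof}

\subsection{Moment conditions (Theorem~\ref{thm:moments})}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Fix $\lambda$, and choose $r$ for which the supremum in~\eqref{eq:trace} is a finite number $M$. Let $N\ge r$, let $S$ be $N$-separated, and put $u_N:=\sum_{A\ni0,\ \diam A>N}p_A$. By Cauchy--Schwarz and the inequality $(e^{x/2}-1)^2\le e^x-1$ for $x\ge0$,
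\[ \sum_{A:\ \diam A>N}p_A\big(e^{\lambda|A\cap S|/2}-1\big)\le\sqrt{Mu_N}\,|S| . \]
If $S\subset\bar X^{>N}$, then $\sum_{\diam A>N}X_A|A\cap S|\ge|S|$. So Markov's inequality gives $\sigma_N\le\exp(-\lambda/2+\sqrt{Mu_N})$. Letting $N\to\infty$ and then $\lambda\to\infty$, we get $\sigma=0$, and Theorem~\ref{thm:main} applies. Also, \eqref{eq:packing} implies~\eqref{eq:trace}, because $|A\cap S|\le|A|_r$ when $S$ is $r$-separated.

For the converse, suppose that $\sum_{A\ni0}p_A^\gamma<\infty$ and that $\hat X$ is FFIID, so that $\sigma=0$. Given $\lambda$, choose $r$ with $\sigma_r^{1-\gamma}\le e^{-\lambda}$. If $\diam A>r$, then taking $S$ to be a largest $r$-separated subset of $A$ shows that $p_A\le\sigma_r^{|A|_r}$. Hence $p_Ae^{\lambda|A|_r}\le p_A^\gamma$ for all but finitely many $A\ni0$, which gives~\eqref{eq:packing}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
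Let $C$ be a connected set containing $A$, and let $S\subset A$ be $2r$-separated with at least two points. The balls of radius $r$ around the points of $S$ are disjoint, and each contains at least $r$ points of $C$. Thus $|A|_{2r}\le1+|{\sf c}(A)|/r$, and the first assertion follows from Theorem~\ref{thm:moments}. For the second, it remains to note that if $\bar X$ is FFIID, then $\sigma\le\P(0\in\bar X)<1$ by Lemma~\ref{lem:necessary}, so that~\eqref{eq:some} holds by Lemma~\ref{lem:moment}.
\end{proof}

\end{document}
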